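# A short proof that solvsolitons maximize the Ricci pinching functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauret and Will bounded $F=\mathrm{scal}^2/|\mathrm{Ric}|^2$ on unimodular solvable Lie groups. They showed that equality holds exactly at solvsolitons and that the bound is sharp on every group of real type. Their proof rests on real geometric invariant theory, the structure theorem for solvsolitons, and a convergence theorem for the Ricci flow. We give a short proof from linear algebra and the formula for the Ricci tensor. The method also removes the unimodularity hypothesis, which answers a question of Lauret and Will.

## 1. Introduction

Let $S$ be a connected non-abelian solvable Lie group of dimension $n$. Let $\mathfrak s$ be its Lie algebra, $\mathfrak n$ the nilradical, and $m=\dim\mathfrak n$. On the set $\mathcal C_S$ of non-flat (equivalently, non-Ricci-flat) left-invariant metrics, put
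$$F=\frac{\mathrm{scal}^2}{|\mathrm{Ric}|^2},\qquad M_S=\sup_{\mathcal C_S}F .$$
A metric is a *solvsoliton* if $\mathrm{Ric}=cI+D$ with $c\in\mathbb R$ and $D\in\operatorname{Der}(\mathfrak s)$. This depends only on the metric Lie algebra, so we use the term also when $S$ is not simply connected. The group is of *real type* if every $\operatorname{ad}X$ with purely imaginary spectrum is nilpotent.

Let $u_1,\dots,u_d$ be a basis of a real Lie algebra $\mathfrak g$, with $[u_i,u_j]=\sum_k c_{ij}^ku_k$. Call a vector of weights $w\in\mathbb R^d$ *admissible* for this basis if
$$c_{ij}^k\neq0\ \Longrightarrow\ w_k\ge w_i+w_j. \tag{1}$$
Its *cost* is $|w-\mathbf 1|^2$, where $\mathbf 1=(1,\dots,1)$. Let $\kappa(\mathfrak g)$ be the infimum of the cost over all bases and all admissible weights.

Put $q=\kappa(\mathfrak n)$. This is the number $q=|\beta|^{-2}$ of [LW1]; see the end of Section 2. Let $\mathcal C_{(m,q)}$ be the class of pairs $(S,g)$ with $g\in\mathcal C_S$ and $S$ unimodular of dimension $n$ with invariants $(m,q)$.

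**Theorem A** ([LW1, Theorem 1.2]). *For fixed $n$ there are finitely many non-empty classes $\mathcal C_{(m,q)}$. Each has $q\in\mathbb Q$ and $0\le q<m-1$. Moreover, for unimodular $S$:*

* *(i) $\mathcal C_S$ lies in a single class.*
* *(ii) $F\le n-m+q<n-1$ on $\mathcal C_{(m,q)}$. The supremum over the class equals $n-m+q$ provided the class contains a solvsoliton or a group of real type.*
* *(iii) $M_S=n-m+q$ if $S$ is of real type.*
* *(iv) $F(S,g)=n-m+q$ if and only if $g$ is a solvsoliton.*
* *(v) The global maxima of $F$ on a class as in (ii) are exactly its solvsolitons. The same holds on $\mathcal C_S$ provided $S$ admits a solvsoliton or is of real type.*

**Scope.** Theorem A contains all of [LW1, Theorem 1.2] that the argument there establishes. However, (ii) and (v) are printed there without the provisos, and I do not prove those unqualified readings.

* For classes, [LW1] asserts without proof that every class contains a solvsoliton, which would make the proviso vacuous. Section 5 proves this for every class containing a group of real type. I do not know whether any other class exists.
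* For a single group not of real type, the existence of a maximum of $F$ is left open in [LW1] itself, in the second question at the start of its Section 6. It is left open here too.

**The previous proof.** The only proof I know, that of [LW1], has three main inputs.

1. Lauret's stratification of the space of brackets and the properties of the beta operator, including $\beta+|\beta|^2I>0$ [L1]. This theory uses semistability and the real Hilbert–Mumford criterion. The resulting curvature inequality is due to Böhm and Lafuente [BL1].
2. The structure theorem for solvsolitons [L2, Theorem 4.8], for the equality case.
3. The convergence of the normalized Ricci flow on groups of real type [BL2], for (iii).

**What is new.** Sections 2–4 prove Theorem A without these inputs.

* Of the first input, we need only that the cheapest weights are non-negative and define a filtration preserved by derivations. Non-negativity follows by replacing $w$ with $\max(w,0)$.
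* The second is replaced by the observation that the eigenvalues of the normalized soliton derivation are admissible weights of cost $F$.
* The third is replaced by minimizing $\log|\mathrm{scal}|$ plus a multiple of the distance to a fixed metric.

The method also gives a stronger theorem. Let $\rho(X)\in\mathbb R^n$ list the real parts of the eigenvalues of $\operatorname{ad}X$. Let $\tau\geq 0$ be the least constant such that $(\operatorname{tr}\operatorname{ad}X)^2\le\tau|\rho(X)|^2$ for all $X$. Thus $\tau=0$ exactly when $S$ is unimodular.

**Theorem B.** *On every non-abelian solvable Lie group, $F\le n-m+q+\tau$, with equality exactly at solvsolitons. If $S$ is of real type, then $M_S=n-m+q+\tau$.*

For non-unimodular groups, maximality of solvsolitons was known in the almost-abelian case [LW1]. It was also known for nilradicals of codimension one and, among a restricted set of metrics, for abelian nilradicals [LW2]. The general question is raised in [LW1, LW2]; see also [J, Open Problem 5.14]. Theorem B is proved in Section 5, which is not needed for Theorem A.

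**Borrowed ideas.** Existence and uniqueness in Lemma 1 follow Kempf's argument [K], also used in [L1]. The Cauchy–Schwarz step in Proposition 2 is that of [BL1, LW1]. Inequality (5) is a quantitative form of a lemma in [BL2]. Proposition 3 uses Ekeland's penalization [E]. It is analogous to the moment–weight duality [GRS, HS], but needs no convexity. The operator $P$ below and the commutator computation in Lemma 4 come from [H, L2, BL1].

### Textbook facts

For operators write $\langle A,A'\rangle=\operatorname{tr}(A^tA')$ and $A^s=\frac12(A+A^t)$. We use four standard facts.

**Lie's theorem.** The eigenvalues $\lambda_1(X),\dots,\lambda_n(X)$ of $\operatorname{ad}X$ can be numbered so that they are linear in $X$. We take $\rho=(\operatorname{Re}\lambda_i)_i$. The common kernel of the $\lambda_i$ is $\mathfrak n$, and $\mathfrak n$ contains the image of every derivation. Hence the Killing form $B=\sum\lambda_i^2$ descends to $\mathfrak s/\mathfrak n$, and real type means $\ker\rho=\mathfrak n$.

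**Schur's inequality.** If $A$ has eigenvalues $a_i$, then
$$|A^s|^2=\tfrac12|A|^2+\tfrac12\operatorname{tr}A^2\ge\sum(\operatorname{Re}a_i)^2,$$
with equality if and only if $A$ is normal.

**The Ricci formula** [Be, 7.38]. Define $H$ by $\langle H,X\rangle=\operatorname{tr}\operatorname{ad}X$. Then $\mathrm{Ric}=P-(\operatorname{ad}H)^s$, where $P$ is symmetric and, for an orthonormal basis $(u_i)$,
$$\langle PX,X\rangle=-\tfrac12|\operatorname{ad}X|^2-\tfrac12B(X,X)+\tfrac14\sum_{i,j}\langle[u_i,u_j],X\rangle^2. \tag{2}$$

**The distance between inner products** [Bh, §6.1]. For an inner product $g$ and a $g$-symmetric operator $X$, put $g^X=g(e^{-X}\cdot,\cdot)$. The map $X\mapsto g^X$ is a homeomorphism onto the set of all inner products, and $d(g,g^X)=|X|$ defines a distance on that set.

## 2. The cheapest filtration

A basis with weights defines a chain of subspaces
$$\mathfrak g_t=\operatorname{span}\{u_i:w_i\ge t\},\qquad t\in\mathbb R.$$
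Condition (1) says that $[\mathfrak g_s,\mathfrak g_t]\subset\mathfrak g_{s+t}$ for all $s,t$. We then call $(\mathfrak g_t)$ a *filtration*.

A basis is *adapted* to a chain of subspaces if each member is spanned by part of the basis. Any basis adapted to a filtration, with the weights $w_i=\max\{t:u_i\in\mathfrak g_t\}$, gives back the same filtration. These weights are therefore admissible and have the same cost. By Gram–Schmidt, every inner product has an adapted orthonormal basis.

Any two chains have a common adapted basis. To see this, refine them to complete increasing flags $(U_i)$ and $(V_j)$. Choose $x_j\in V_j\setminus V_{j-1}$ lying in $U_{i(j)}$, with $i(j)$ as small as possible. If $i(j')=i(j)$ for some $j'<j$, subtracting a multiple of $x_{j'}$ from $x_j$ would lower $i(j)$. So $j\mapsto i(j)$ is a permutation, and $(x_j)$ is adapted to both flags.

**Lemma 1.** *Let $\mathfrak g$ be a real Lie algebra of dimension $d$ whose nilradical $\mathfrak n$ has dimension $m$.*

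* *(a) The infimum $\kappa(\mathfrak g)$ is attained and rational, and takes finitely many values for given $d$. It vanishes exactly when $\mathfrak g$ is abelian.*
* *(b) The cheapest filtration is unique and is preserved by all derivations. Its weights are non-negative, and basis vectors of positive weight lie in $\mathfrak n$.*
* *(c) $\kappa(\mathfrak g)=d-m+\kappa(\mathfrak n)$.*
* *(d) $\kappa(\mathfrak n)<m-1$ if $m\ge2$.*

*Proof.* (a) For a fixed basis, the admissible weights form a closed convex cone defined by integer inequalities. Only finitely many such cones occur in $\mathbb R^d$, and each has a unique point nearest to $\mathbf 1$. That point is the orthogonal projection of $\mathbf 1$ onto the rational subspace cut out by the inequalities that are tight there, so it is rational. Finally, $\mathbf 1$ is admissible exactly when all $c_{ij}^k$ vanish.

(b) Given two cheapest filtrations, take a common adapted basis. Both weight vectors are the point nearest to $\mathbf 1$ in the same cone, so they coincide. By uniqueness, the cheapest filtration is preserved by automorphisms, hence by derivations.

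In particular each $\mathfrak g_t$ is an ideal. So $c_{ij}^k\ne0$ implies $w_k\ge w_i$ and $w_k\ge w_j$, in addition to (1). With $x^+=\max(x,0)$, this gives
$$w_k^+\ge\max(0,\,w_i,\,w_j,\,w_i+w_j)=w_i^++w_j^+ .$$
Thus $w^+$ is admissible. It would be cheaper than $w$ if some $w_i$ were negative, so $w\ge0$. The vectors of positive weight span $\mathfrak g_\varepsilon$ for small $\varepsilon>0$. This is a nilpotent ideal, so it lies in $\mathfrak n$.

(c) By (b), the cheapest filtration of $\mathfrak g$ forms a chain together with $\mathfrak n$. In a basis adapted to this chain, the $d-m$ vectors outside $\mathfrak n$ have weight $0$, and the other weights are admissible for $\mathfrak n$. This proves $\ge$.

Conversely, take a cheapest weighted basis of $\mathfrak n$ and extend it to $\mathfrak g$ by vectors of weight $0$. Apply (b) to $\mathfrak n$. Condition (1) holds for a new vector and an old one because derivations of $\mathfrak n$ preserve its filtration. It holds for two new vectors because all weights are non-negative. This proves $\le$.

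(d) The lower central series gives admissible weights $v_1,\dots,v_m\ge1$ for $\mathfrak n$. The best positive multiple of $v$ has cost $m-(\sum v_i)^2/\sum v_i^2<m-1$. ∎

*Comparison with the notation of [LW1].* Fix a basis of a non-abelian $\mathfrak n$. Consider the vectors $\alpha=\varepsilon_k-\varepsilon_i-\varepsilon_j$ with $c_{ij}^k\neq0$, where $(\varepsilon_i)$ is the standard basis of $\mathbb R^m$. Let $\beta$ be the shortest vector in their convex hull. Then $\mathbf 1+x$ is admissible if and only if $\langle x,\alpha\rangle\ge1$ for all these $\alpha$, and the shortest such $x$ is $\beta/|\beta|^2$. The beta operator is by definition the longest $\beta$ over all bases [L1, §2]. Hence $\kappa(\mathfrak n)=|\beta|^{-2}$. For abelian $\mathfrak n$, both conventions give $q=0$.

## 3. The inequality and its equality case

Write $\kappa=\kappa(\mathfrak s)>0$. By Lemma 1(c), $\kappa=n-m+q$. Given an inner product with orthonormal basis $(u_i)$, put $|\mu|^2=\sum_{i,j,k}(c_{ij}^k)^2$ and
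$$\sigma=-\operatorname{tr}P=\tfrac14|\mu|^2+\tfrac12\sum_iB(u_i,u_i).$$
In the unimodular case $P=\mathrm{Ric}$ and $\sigma=-\mathrm{scal}$. Propositions 2 and 3 do not need unimodularity.

If $Wu_i=w_iu_i$ for arbitrary real $w_i$, then (2) gives
$$\langle P,W\rangle=\tfrac14\sum_{i,j,k}(w_k-w_i-w_j)(c_{ij}^k)^2-\tfrac12\sum_iw_iB(u_i,u_i). \tag{3}$$

Let $(Y_a)$ be an orthonormal basis of $\mathfrak n^\perp$, and put $A_a=\operatorname{ad}Y_a|_{\mathfrak n}$. Then $|\mu|^2\ge2\sum|A_a|^2$ and $B(Y_a,Y_a)=\operatorname{tr}A_a^2$. Schur's inequality gives
$$\sigma\ge\sum_a|A_a^s|^2\ge\sum_a|\rho(Y_a)|^2\ge0. \tag{4}$$

**Proposition 2.** *Every inner product satisfies $\sigma\le\sqrt\kappa\,|P|$. If $P\ne0$, equality holds if and only if $P=cI+D$ with $c\in\mathbb R$ and $D\in\operatorname{Der}(\mathfrak s)$.*

*Proof.* Take an orthonormal basis adapted to the cheapest filtration, and let $W$ be the diagonal operator of its weights. In (3), every term of the first sum is non-negative. The second sum vanishes, because $w_i\ne0$ implies $u_i\in\mathfrak n$. So $\langle P,W\rangle\ge0$, with equality if and only if $W$ is a derivation. Therefore
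$$\sigma=\langle P,-I\rangle\le\langle P,W-I\rangle\le|P|\,|W-I|=\sqrt\kappa\,|P|.$$
If $P\ne0$ and equality holds, then $W$ is a derivation and $P$ is a positive multiple of $W-I$.

Conversely, let $0\ne P=cI+D$. Then $D$ is symmetric. Apply (3) to $D$ in an orthonormal eigenbasis. The first sum vanishes because $D$ is a derivation. The second vanishes because $B(DX,X)=0$ for every derivation. Thus $\langle P,D\rangle=0$, so $|P|^2=-c\sigma$ and $c\ne0$. The eigenvalues of the derivation $-D/c$ are admissible weights, so
$$\kappa\le|I+D/c|^2=\frac{|P|^2}{c^2}=\frac{\sigma^2}{|P|^2}.$$
Since $\sigma\geq0$, equality holds. ∎

## 4. Sharpness, and the proof of Theorem A

**Proposition 3.** *If $\mathfrak s$ is of real type, then $\sigma>0$ for every inner product, and $\sup\sigma/|P|=\sqrt\kappa$.*

*Proof.* The quadratic form $|\rho|^2$ is positive definite on $\mathfrak s/\mathfrak n$. So $-B\le C|\rho|^2$ for a constant $C\geq0$ that does not depend on the inner product. By (4),
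$$0<|\mu|^2=4\sigma-2\sum_aB(Y_a,Y_a)\le(4+2C)\,\sigma. \tag{5}$$

Suppose $(u_i)$ is $g$-orthonormal and $Xu_i=x_iu_i$. Then $(e^{x_i/2}u_i)$ is $g^X$-orthonormal, so
$$|\mu|^2_{g^X}=\sum_{i,j,k}(c_{ij}^k)^2e^{x_i+x_j-x_k},\qquad \sigma(g^X)=\tfrac14|\mu|^2_{g^X}+\tfrac12\sum_ie^{x_i}B(u_i,u_i). \tag{6}$$
Comparing with (3) gives $\frac{d}{dt}\big|_{t=0}\sigma(g^{tX})=-\langle P,X\rangle$.

Fix an inner product $g_0$ and a number $0<b<\sqrt\kappa$. We claim that
$$f(g)=\log\sigma(g)+\frac{d(g_0,g)}{b}$$
tends to $+\infty$ as $d(g_0,g)\to\infty$.

If not, $f(g_0^X)$ is bounded above along a sequence of operators $X$ with $|X|\to\infty$. For each $X$ choose a $g_0$-orthonormal eigenbasis. By (5) and (6), its structure constants satisfy
$$(c_{ij}^k)^2\,e^{x_i+x_j-x_k}\le C'e^{-|X|/b}$$
for a fixed $C'$. Pass to a subsequence along which the bases converge and $(x_1,\dots,x_n)/|X|$ converges to a unit vector $\xi$. Suppose $c_{ij}^k\ne0$ in the limit basis. Taking logarithms and dividing by $|X|$ gives $\xi_k-\xi_i-\xi_j\ge1/b$. So $\mathbf 1+b\xi$ is admissible for the limit basis. Its cost is $b^2<\kappa$, a contradiction.

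Hence $f$ attains its minimum at some $g$. Let $P$ and $\sigma$ be those of $g$. By the triangle inequality, as $t\downarrow0$,
$$0\le f(g^{tP})-f(g)\le-t\,\frac{|P|^2}{\sigma}+t\,\frac{|P|}{b}+o(t).$$
Thus $\sigma/|P|\ge b$. Let $b\to\sqrt\kappa$ and use Proposition 2. ∎

**Proof of Theorem A.** First, $m\ge2$. Otherwise each $\operatorname{ad}X$ would have rank at most one and trace zero, hence be nilpotent. Then $\mathfrak s=\mathfrak n$ would be abelian.

Lemma 1(a,d) now gives finiteness, rationality and $0\le q<m-1$. Part (i) holds because $(m,q)$ depends only on $\mathfrak s$. Since $F=\sigma^2/|P|^2$ and $\sigma\ge0$, Proposition 2 gives $F\le\kappa=n-m+q$ and (iv). Proposition 3 gives (iii). Under the provisos of (ii) and (v), the supremum is $n-m+q$ by (iii) or (iv). By (iv), it is attained exactly at the solvsolitons. ∎

## 5. Removing unimodularity: proof of Theorem B

Let $\mu$ be the bracket, and put $\pi(A)\mu=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot)$. This defines a representation of $\mathfrak{gl}(\mathfrak s)$ on bilinear maps, with $\pi(A)^t=\pi(A^t)$. For every operator $A$,
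$$\langle P,A\rangle=\tfrac14\langle\pi(A)\mu,\mu\rangle-\tfrac12\sum_iB(Au_i,u_i). \tag{7}$$
Indeed, this is (3) for symmetric $A$, and both sides vanish for skew $A$. So $P$ is orthogonal to all derivations. With $E=(\operatorname{ad}H)^s$ we get
$$|\mathrm{Ric}|^2=|P|^2+|E|^2,\qquad-\mathrm{scal}=\sigma+\operatorname{tr}E=\sigma+|H|^2\geq 0.$$

The generalized eigenspaces of a derivation $T$ grade $\mathfrak s\otimes\mathbb C$. So the operator acting on them by the real parts of the eigenvalues is a real diagonalizable derivation. This has two consequences:

* the real parts of the eigenvalues of $T$ are admissible weights for some basis;
* if $T$ is normal, then $T^s$ is a derivation.

### The inequality

By Schur's inequality, $\operatorname{tr}E\le\sqrt\tau\,|\rho(H)|\le\sqrt\tau\,|E|$. Together with Proposition 2, this gives
$$-\mathrm{scal}\le\sqrt\kappa\,|P|+\sqrt\tau\,|E|\le\sqrt{\kappa+\tau}\;|\mathrm{Ric}|.$$
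So $F\le\kappa+\tau$.

Suppose equality holds. Then $(|P|,|E|)$ is a positive multiple of $(\sqrt\kappa,\sqrt\tau)$. Hence $P\ne0$, and $P=cI+D$ by Proposition 2. Also $\operatorname{ad}H$ is normal: this follows from equality in Schur's inequality if $\tau>0$, and $H=0$ if $\tau=0$. So $E$ is a derivation, and the metric is a solvsoliton.

### Solvsolitons attain the bound

Let $0\ne\mathrm{Ric}=cI+D$. Then $P=cI+T^s$ for the derivation $T=D+\operatorname{ad}H$. We have $P\ne0$: either $H=0$ and $P=\mathrm{Ric}$, or $\rho\ne0$ and $\sigma>0$ by (4).

Since $P\perp T$, we get $|P|^2=-c\sigma$, so $c<0$. Rescale the metric so that $c=-1$. Let $w_i$ be the real parts of the eigenvalues of $T$. Schur's inequality and Proposition 2 give
$$\kappa\le\sum(w_i-1)^2\le|T^s-I|^2=|P|^2=\frac{\sigma^2}{|P|^2}\le\kappa .$$
Thus $\sigma=|P|^2=\kappa$ and $T$ is normal. So $T^s$ and $E=T^s-D$ are derivations.

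The symmetric operator $T^s$ has image in $\mathfrak n$, and $H\perp\mathfrak n$. Hence $PH=-H$. Polarizing (2) gives, for all $X$,
$$\operatorname{tr}\operatorname{ad}X=-\langle PH,X\rangle=\operatorname{tr}(E\operatorname{ad}X).$$
Taking $X=H$ shows that $\operatorname{tr}E=|E|^2$.

Now triangularize the solvable Lie algebra $\mathbb RE+\operatorname{ad}\mathfrak s$ over $\mathbb C$. Since $E$ has real eigenvalues, Cauchy–Schwarz gives $|\operatorname{tr}(E\operatorname{ad}X)|\le|E|\,|\rho(X)|$. So $\tau\le|E|^2$. Therefore $F=\kappa+|E|^2\ge\kappa+\tau$, and equality holds.

### Sharpness

**Lemma 4.** *Suppose $P=W-I$ with $W$ a derivation. Let $Y\in\ker W$, and suppose that $A=\operatorname{ad}Y$ vanishes on $\mathfrak n^\perp$. Then $A$ is normal and $|\rho(Y)|\ge|Y|$.*

*Proof.* Since $[P,A]=\operatorname{ad}(WY)=0$, we have $\langle P,[A,A^t]\rangle=0$. Apply (7) to $[A,A^t]$. This operator maps $\mathfrak n^\perp$ into $\mathfrak n$, so the Killing term vanishes. As $\pi(A)\mu=0$, what remains is $|\pi(A^t)\mu|^2=0$. Thus $A^t$ is a derivation.

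The operator $[A^t,A]=\operatorname{ad}(A^tY)$ is symmetric, and it is nilpotent because $A^tY\in\mathfrak n$. So it is zero. Finally, (2) gives $|Y|^2=-\langle PY,Y\rangle\le|A^s|^2=|\rho(Y)|^2$. ∎

Let $\mathfrak s$ be of real type, with cheapest weights $w$.

*Step 1: a limit algebra.* By Proposition 3 and scaling, there are metrics $g_\nu$ with $\sigma=\kappa$ and $|P|^2\to\kappa$. Choose $g_\nu$-orthonormal bases adapted to the cheapest filtration, with weights $w$. By (5), their structure constants converge along a subsequence.

The limit is a metric solvable Lie algebra $\mathfrak s'$ for which $w$ is admissible and $\sigma'=|P'|^2=\kappa$. By Proposition 2, $\kappa\le\kappa(\mathfrak s')$, so $w$ is also cheapest for $\mathfrak s'$. The proof of that proposition shows that $W=\operatorname{diag}(w)$ is a derivation of $\mathfrak s'$ and that $P'=W-I$.

*Step 2: the number of zero weights.* If $\mathfrak s$ is nilpotent, so is $\mathfrak s'$, and Lemma 4 gives $\ker W=0$. Thus the cheapest weights of every nilpotent algebra are positive; for an abelian algebra they all equal $1$.

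The proof of Lemma 1(c) shows that the cheapest weights of any Lie algebra are those of its nilradical together with zeros. So the number of zero weights is the codimension of the nilradical.

*Step 3: the limit is a solvsoliton.* Return to a general $\mathfrak s$ of real type. By Step 2 and Lemma 1(b), the nilradical of $\mathfrak s'$ is $\operatorname{im}W$, and it has dimension $m$. The subalgebra $\ker W$ is abelian, since its brackets also lie in this nilradical. Hence Lemma 4 applies to every $Y\in\ker W$, including $H'$. So $E'$ is a derivation, $\mathfrak s'$ is a solvsoliton, and $\dim\rho'(\mathfrak s')\ge n-m$.

*Step 4: the value of $F$.* The values of the forms $\lambda_i$ on the chosen bases are bounded. Along a further subsequence they converge, and the limits are the eigenvalue forms of $\mathfrak s'$. With this numbering, $\rho'(\mathfrak s')\subset\rho(\mathfrak s)$. The latter space has dimension $n-m$, so the two are equal.

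The number $\tau$ is the squared length of the orthogonal projection of $\mathbf 1$ onto $\rho(\mathfrak s)$. Hence $\tau'=\tau$. Since $\mathfrak s'$ is a solvsoliton, $F(g_\nu)\to F(\mathfrak s')=\kappa+\tau$. This proves Theorem B. ∎

If $\mathfrak s$ is unimodular, then $\mathfrak s'$ is unimodular with the same $(m,q)$. So every class $\mathcal C_{(m,q)}$ that contains a group of real type contains a solvsoliton.
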